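\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\efrac}{\eta^{\mathrm{frac}}_F}
\newcommand{\easym}{\eta^{\infty}_F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
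\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Semiring-homomorphic graph invariants beyond fractionalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz attached to every linear-like semiring family of graphs $F$ a semiring-homomorphic graph invariant $\efrac$, bounded above by the asymptotic $F$-number $\easym$. He asked whether this bound is an equality, and whether his construction yields all semiring-homomorphic invariants, at least up to approximation.

Both answers are negative. We construct graphs of projective rank at most $2+\eps$ whose complements have arbitrarily large asymptotic Haemers bound over every field of characteristic zero. The constant $2$ is optimal. Consequently, semiring-homomorphic invariants can fail to be multiplicative under the lexicographic product by an arbitrarily large factor, which answers a question of Roberson. An independent argument gives two explicit graphs on which some semiring-homomorphic invariant is not monotone under fractional homomorphisms.
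\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $G\to H$ if there is a graph homomorphism, $G+H$ for the join, and $G\ast H$ for the disjunctive product, in which two pairs are adjacent if they are adjacent in some coordinate. A nonnegative invariant $\eta$ of finite graphs is \textbf{semiring-homomorphic} if it is monotone under $\to$, additive under $+$, multiplicative under $\ast$, and satisfies $\eta(K_1)=1$. These invariants form a compact space $\Delta$ under pointwise convergence, known as the asymptotic spectrum of graphs. Zuiddam~\cite{zuiddam} proved that the Shannon capacity is $\Theta(\bar G)=\min_{\eta\in\Delta}\eta(G)$, so one would like to know what the elements of $\Delta$ are.

Fritz~\cite{fritz} gave a general construction. Let $G\ltimes H$ be the lexicographic product, which substitutes a copy of $H$ for each vertex of $G$, and let $G\ltimes d:=G\ltimes K_d$ be the $d$-fold blowup. For a sequence of graphs $F=(F_n)$, put
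\[
 \eta_F(G):=\min\{n\mid G\to F_n\},\qquad
 \efrac(G):=\inf_d\frac{\eta_F(G\ltimes d)}{d},\qquad
 \easym(G):=\inf_n\eta_F(G^{\ast n})^{1/n}.
\]
The conditions on $F$ in the following statement are recalled in Section~\ref{sec_fam}.

\begin{thm}[{Fritz~\cite[Theorem~4.15]{fritz}}]\label{fritzthm}
Let $F$ be a linear-like semiring family. The three invariants above are monotone, subadditive and submultiplicative, they equal $n$ on $K_n$, and $\eta_F$ is additive. Moreover, $\efrac$ lies in $\Delta$, is multiplicative under lexicographic products, and satisfies
\begin{equation}\label{ineq}
 \efrac\le\easym\le\eta_F .
\end{equation}
\end{thm}

The complete graphs give the fractional chromatic number, and for them $\efrac=\easym$. The \emph{Hilbert families} of orthogonality graphs give the projective rank~\cite{MR}. The \emph{Haemers families} give the fractional Haemers bounds of the complement, for which~\eqref{ineq} is due to Bukh and Cox~\cite{BC}.

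Fritz left open whether $\efrac=\easym$ always holds. He also asked whether the invariants $\efrac$ exhaust $\Delta$ or are at least dense in it~\cite[Problem~6.1]{fritz}, and whether every $\eta\in\Delta$ is monotone under fractional homomorphisms~\cite[Problem~6.8]{fritz}. Here a \emph{fractional homomorphism} from $G$ to $H$ is a homomorphism $G\ltimes d\to H\ltimes d$ for some $d\ge1$. Roberson asked whether every $\eta\in\Delta$ is multiplicative under lexicographic products~\cite[Problem~6.10]{fritz}.

More is now known about $\Delta$. Vrana~\cite{vrana} gave it a convex structure, which produces uncountably many points, and characterized lexicographic multiplicativity in terms of probabilistic refinements. Mghirbi and Douglas~\cite{MD} found a continuum of points defined by R\'enyi divergences, and Sason~\cite{sason} studied the Shannon capacity of lexicographic products. To our knowledge, the questions above have remained open. In particular, the separation of $\efrac$ from $\eta_F$ in~\cite{BC} rests on the integrality of $\eta_F$ and says nothing about $\easym$.

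Call $\eta\in\Delta$ \emph{homogeneous} if $\eta(G\ltimes d)=d\,\eta(G)$ for all $G$ and $d$. Our main result completes Theorem~\ref{fritzthm} as follows. Its substance is part~(b).

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For every linear-like semiring family $F$, the invariant $\easym$ is the pointwise maximum of $\Delta_F:=\{\eta\in\Delta\mid\eta\le\eta_F\}$, and $\efrac$ is the largest homogeneous element of $\Delta_F$.
\item[(b)] For all $\eps>0$ and $C>0$ there are a finite graph $G$ and $d\ge1$ such that
\[
 \efrac(G)\le\frac{\eta_F(G\ltimes d)}{d}\le2+\eps,\qquad \easym(G)\ge C,
\]
simultaneously for all Hilbert families and all Haemers families of characteristic zero.
\item[(c)] For these families, $\efrac(G)\le2$ implies that $G$ is bipartite, and hence that $\efrac(G)=\easym(G)$.
\end{enumerate}
\end{thm}

Thus $\easym$ is not bounded by any function of $\efrac$, and the failure begins at the smallest possible value. Monotonicity under fractional homomorphisms is a weaker requirement than homogeneity. We show by a different method that it fails too.

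\begin{thm}\label{second}
There are explicit finite graphs $G$ and $H$ with $G\ltimes20\to H\ltimes20$, such that $\eta(G)>\eta(H)$ for some $\eta\in\Delta$.
\end{thm}

\begin{cor}
Problems 6.1 (in both versions), 6.8 and 6.10 of~\cite{fritz} have negative answers. Moreover, for all $\eps,C>0$ there are $\eta\in\Delta$, a finite graph $G$ and $d\ge1$ with
\[
 \eta(G)\ge C,\qquad \eta(G\ltimes K_d)\le(2+\eps)\,\eta(K_d).
\]
\end{cor}

\begin{proof}
The last claim combines parts (a) and (b) of Theorem~\ref{main}. Homogeneity is a closed condition satisfied by every $\efrac$, so these invariants are not dense in $\Delta$. Theorem~\ref{second} answers Problem~6.8.
\end{proof}

We do not decide whether $\efrac=\easym$ for the Haemers families of positive characteristic.

\subsection*{Summary}
Section~\ref{sec_fam} recalls the definitions and proves parts (a) and (c) of Theorem~\ref{main}. Section~\ref{sec_mono} proves Theorem~\ref{second} by an entropy argument. The following three sections, which do not depend on it, prove part (b). Section~\ref{sec_grass} shows that a kernel of low rank cannot distinguish a random pair of orthogonal subspaces from a pair of correlated Gaussian matrices. Section~\ref{sec_int} approximates the Grassmannian by integer matrices, keeping orthogonality exact. Section~\ref{sec_gap} combines the two. Section~\ref{sec_open} lists what remains open.

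\section{The invariants bounded by a semiring family}\label{sec_fam}

A \emph{semiring family} is a sequence of possibly infinite graphs with $F_0=\emptyset\neq F_1$, $F_n+F_m\to F_{n+m}$ and $F_n\ast F_m\to F_{nm}$. It is \emph{linear-like} if the common neighbourhood of any set of vertices of $F_n$ is homomorphically equivalent to $F_k$, where $k$ is its clique number. We use this notion only through Theorem~\ref{fritzthm}.

The two kinds of examples are those of~\cite[Examples~5.2 and~5.3]{fritz}. In a Hilbert family, $F_n$ is the orthogonality graph on the nonzero vectors of $\mathbb F^n$, where $\mathbb F$ is a field with an involution whose fixed field is Euclidean, such as $\R$ or $\C$. In the Haemers family over a field $\mathbb F$, the vertices of $F_n$ are the pairs $(x,y)\in\mathbb F^n\times\mathbb F^n$ with $x\cdot y=1$, and $(x,y)\sim(x',y')$ if $x\cdot y'=x'\cdot y=0$. Throughout, $x\cdot y=\sum_ix_iy_i$ is bilinear.

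Let $\mr(G)$ be the least rank of a complex matrix indexed by $V(G)$ whose diagonal entries are nonzero and whose entries at adjacent pairs vanish. Finitely generated fields of characteristic zero embed into $\C$. Hence
\begin{equation}\label{mrle}
 \mr(G)\le\eta_F(G)
\end{equation}
for all families in Theorem~\ref{main}(b).

We use Strassen's Positivstellensatz~\cite{strassen,zuiddam} in the following form~\cite[Theorem~2.5]{fritz}.

\begin{thm}\label{pss}
Let $G,H$ be nonempty finite graphs with $\eta(G)\le\eta(H)$ for all $\eta\in\Delta$. For every $\eps>0$ there are arbitrarily large $n$ with $G^{\ast n}\to K_r\ast H^{\ast n}$ for some $r\le e^{\eps n}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We have $\efrac\in\Delta_F$, and a homogeneous $\eta\in\Delta_F$ satisfies $d\,\eta(G)\le\eta_F(G\ltimes d)$ for all $d$. This proves the second claim.

Multiplicativity gives $\eta\le\easym$ for all $\eta\in\Delta_F$. For the converse, note that $\easym(K_k\ast G)=k\,\easym(G)$ by additivity of $\eta_F$, and that the hypothesis of Theorem~\ref{pss} implies $\easym(G)\le\easym(H)$. Let $k$ be the least integer exceeding $\max_{\Delta_F}\eta(G)$. The compact set $\{\eta\in\Delta\mid\eta(G)\ge k\}$ misses $\Delta_F$, so it is covered by finitely many sets $\{\eta\mid\eta(H_j)>\eta_F(H_j)\}$, $j=1,\dots,r$. Replacing the $H_j$ by multiples, we may assume that all $\eta_F(H_j)$ equal the same $l\ge1$. For large $m$, compactness gives
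\[
 \eta(G)\le k+\frac1r\sum_{j=1}^r\left(\frac{\eta(H_j)}{l}\right)^m\qquad\text{for all }\eta\in\Delta .
\]
Clearing denominators and applying $\easym$ yields $\easym(G)\le k+1\le\max_{\Delta_F}\eta(G)+2$. Apply this to $G^{\ast n}$ and take $n$-th roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
A homomorphism $C_{2k+1}\ltimes d\to F_n$ gives idempotents $E_0,\dots,E_{2k}$ of rank $d$ on $\mathbb F^n$, with cyclically consecutive ones annihilating each other. The images of $E_j$ and $E_{j+2}$ lie in $\ker E_{j+1}$, so their intersection has codimension at most $n-2d$ in each. The images of $E_0$ and $E_{2k}$ meet trivially, whence $d\le k(n-2d)$. Thus $\efrac(C_{2k+1})\ge2+1/k$.
\end{proof}

\section{Failure of monotonicity under fractional homomorphisms}\label{sec_mono}

Our obstruction is the dimension of an optimal vector colouring. Rigidity of such colourings for a single graph, including the Kneser graphs, was studied in~\cite{GRRSV}. We need a version that survives large disjunctive powers and the loss $e^{\eps n}$ in Theorem~\ref{pss}.

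The vertices of $H_0$ are the tuples $(i,j,p_1,p_2,p_3)$ of distinct elements of $\{1,\dots,15\}$. Its edges join $(i,j,p)$ to $(j,l,p')$ whenever the two tuples have only $j$ in common. Let $H_1$ be the Kneser graph of $20$-subsets of a $60$-set, and put
\[
 G:=H_0\ltimes H_1,\qquad H:=H_0\ltimes K_3 .
\]
Since $H_1\ltimes20\to K_{60}$, associativity of $\ltimes$ gives $G\ltimes20\to H\ltimes20$.

Let $c,e_1,\dots,e_{15}$ be orthonormal. For $v=(i,j,p)$ and $k\in\Z/3$, put
\[
 u_v=u_{ij}:=c+e_i-e_j,\qquad u_{v,k}:=\tfrac13\left(u_v+\sqrt3\,(e_{p_k}-e_{p_{k+1}})\right).
\]
The $u_{v,k}$ are unit vectors with $\langle c,u_{v,k}\rangle=1/3$, and adjacent vertices of $H$ receive orthogonal vectors. They all lie in the $15$-dimensional span of the $u_{ij}$.

For $k=0,1$, let $T_k$ be the adjacency matrix of $H_k$ divided by its degree, let $J_k$ be the projection onto the constant functions, and put $C_k:=I+2T_k$. We say that a matrix is \emph{supported on} a subspace if both it and its adjoint have range in that subspace.

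\begin{lem}\label{rigid}
For $k=0,1$ we have $3J_k\le C_k\le3I$. The spaces $\cE_k:=\ker(C_k-3J_k)$ have the following properties.
\begin{enumerate}
\item[(a)] A matrix supported on $\cE_0$ that vanishes on the edges of $H_0$ is a multiple of a fixed density matrix $\tau_0$. This has eigenvalue $1/3$ on the constants and $1/21$ on their $14$-dimensional complement in $\cE_0$.
\item[(b)] A matrix supported on $\cE_1$ that vanishes on the edges of $H_1$ and has constant diagonal is a multiple of a fixed density matrix $\tau_1$, whose von Neumann entropy satisfies $S(\tau_1)>\log15$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound $C_k\le3I$ is clear.

(a) Every edge of $H_0$ lies in the same number of triangles $\{(i,j,p),(j,l,p'),(l,i,p'')\}$. So $\langle\phi,(C_0-3J_0)\phi\rangle$ is a positive multiple of the variance of the sum of $\phi$ over a random such triangle, and $\cE_0$ consists of the functions with constant triangle sums. Two vertices with the same $(i,j)$ can be completed to triangles by the same edge, so such a function depends only on $(i,j)$. Subtract a constant to make its triangle sums zero. Then $\phi_{ij}+\phi_{ji}$ sums to zero on every triangle of $K_{15}$ and hence vanishes. So $\phi$ is a cocycle, and $\phi_{ij}=g_i-g_j$. Thus $\cE_0$ consists of the linear functions of $u_v$.

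A matrix supported on $\cE_0$ therefore has entries $\langle u_v,Bu_{v'}\rangle$ for an operator $B$ on the span of the $u_{ij}$. The vectors $u_{jl},u_{li}$ with $l\ne i,j$ span $u_{ij}^\perp$, so vanishing on edges makes every $u_{ij}$ an eigenvector of $B$. The minimal dependencies $u_{ij}+u_{ji}=u_{kl}+u_{lk}$ force the eigenvalues to agree. So $\tau_0$ is the normalized Gram matrix of the $u_v$, which has the stated spectrum.

(b) The eigenvalues of $T_1$ are $(-1)^j\binom{40-j}{20-j}/\binom{40}{20}$. The least is $-1/2$, attained only for $j=1$. Hence $C_1\ge3J_1$, and $\cE_1$ is spanned by the functions $a\mapsto1_{i\in a}$. A matrix supported on $\cE_1$ has entries $\sum_{i\in a,\,j\in a'}B_{ij}$. If it vanishes for disjoint $a,a'$, then varying first $a'$ and then $a$ shows that $B$ is diagonal. A constant diagonal then makes $B$ scalar. So $\tau_1$ has entries proportional to $|a\cap a'|$, with eigenvalue $1/3$ once and $2/177$ with multiplicity $59$. Thus $S(\tau_1)>\frac23\log59>\log15$.
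\end{proof}

Let $V:=V(G)$, and let $\cS$ be the space of complex $V\times V$ matrices that vanish on the edges of $G$. Write $A\equiv A'$ if $A-A'$ vanishes off the edges. Then $\tr(AY)=\tr(A'Y)$ for $Y\in\cS$. Put $J:=J_0\otimes J_1$ and
\[
 W:=I\otimes(C_1-3J_1)+3(C_0-3J_0)\otimes J_1,\qquad Q:=\tfrac15(7I-2C_0)\otimes C_1 .
\]
Then $9J+W\equiv Q\equiv I$ and $0\le W\le3I\otimes C_1\le15Q$. For $0<s\le1/18$, the matrices
\[
 \Omega_0:=Q-sW,\qquad\Omega_1:=I-sW
\]
are therefore positive semidefinite, and
\begin{equation}\label{equiv}
 \Omega_0\equiv\Omega_1\equiv9J+(1-s)W .
\end{equation}

For a state on $\C^V\otimes E$, we write $S(V|E)$ for the conditional von Neumann entropy, and $X$ for the outcome of measuring $\C^V$ in its standard basis.

\begin{lem}\label{gain}
For every $\delta>0$ there is $\delta'>0$ with the following property. Let $s\le\delta'$, let $E$ be any finite-dimensional Hilbert space, and let $\sigma\in\cS\otimes\operatorname{End}(E)$ be positive semidefinite with $\tr(\sigma\Omega_1)=1$ and $\tr(\sigma W)\le\delta'$.
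\begin{enumerate}
\item[(a)] The state $\Omega_0^{1/2}\sigma\Omega_0^{1/2}$ has $S(V|E)\ge\log15-\delta$.
\item[(b)] If the state $\Omega_1^{1/2}\sigma\Omega_1^{1/2}$ has $S(X|E)\ge\log|V|-\delta'$, then it has $S(V|E)\ge S(\tau_1)-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Below, $\approx$ means that the trace distance tends to zero with $\delta'$, uniformly in $E$. By the Alicki--Fannes inequality~\cite{AF}, $S(V|E)$ is continuous in trace distance, with a modulus independent of $E$.

If linear maps $\Phi,\Psi$ on $\cS$ satisfy $\ker\Phi\subseteq\ker\Psi$, then $\Psi$ factors through $\Phi$. Hence $(\Phi\otimes\mathrm{id})\sigma\approx0$ implies $(\Psi\otimes\mathrm{id})\sigma\approx0$. Since $W\le9I$, we have $\tr\sigma\le2$, and Cauchy--Schwarz gives $W\sigma\approx0\approx\sigma W$.

Let $Y\in\cS$ satisfy $WY=YW=0$. Then $Y$ is supported on
\[
 \ker W=(\cE_0\otimes\mathbf 1)\oplus\bigl(\C^{V(H_0)}\otimes(\cE_1\cap\mathbf 1^\perp)\bigr).
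\]
The matrix $Q$ annihilates the second summand. By Lemma~\ref{rigid}(a), the compression of $Y$ to the first summand is a multiple of $\tau_0$. On the two eigenspaces of $\tau_0$, the matrix $\frac15(7I-2C_0)$ acts by $1/5$ and $7/5$. As $\tr(QY)=\tr Y$, we get $Q^{1/2}YQ^{1/2}=\tr(Y)\Pi/15$, where $\Pi$ is the projection onto the first summand. Therefore $\Omega_0^{1/2}\sigma\Omega_0^{1/2}\approx(\Pi/15)\otimes\sigma_E$, which proves (a).

If $Y$ also has constant diagonal, then by Lemma~\ref{rigid}(b) its diagonal block at every $v\in V(H_0)$ is $\tr(Y)\tau_1/|V(H_0)|$. Under the hypothesis of (b), Pinsker's inequality shows that the part of $\sigma$ that is diagonal in $V$ is $\approx(I/|V|)\otimes\sigma_E$. So dephasing the factor $\C^{V(H_0)}$ turns $\Omega_1^{1/2}\sigma\Omega_1^{1/2}$ into a state $\approx(I/|V(H_0)|)\otimes\tau_1\otimes\sigma_E$. This dephasing raises the entropy by at most $\log|V(H_0)|$, which proves (b).
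\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Suppose that $\eta(G)\le\eta(H)$ for all $\eta\in\Delta$. For small $\eps$, Theorem~\ref{pss} gives $G^{\ast n}\to K_r\ast H^{\ast n}$ with $n\ge1/\eps$ and $r\le e^{\eps n}$. Represent $K_r$ by an orthonormal basis and $H$ by the $u_{v,k}$, take tensor products, and pull back to $G^{\ast n}$. The resulting unit vectors all have inner product $(r9^n)^{-1/2}$ with one fixed unit vector. Their Gram matrix, divided by $|V|^n$, is thus a state $\Gamma\in\cS^{\otimes n}$ with
\[
 \operatorname{rank}\Gamma\le15^ne^{\eps n},\qquad|\Gamma_{xy}|\le|V|^{-n},\qquad\tr\bigl(\Gamma(9J)^{\otimes n}\bigr)\ge e^{-\eps n}.
\]

The polynomial $Z(y):=\tr(\Gamma(9J+yW)^{\otimes n})$ has nonnegative coefficients, with $Z(1)=1$ and $Z(0)\ge e^{-\eps n}$. Put $s:=\sqrt\eps$ and
\[
 w_i:=Z(1-s)^{-1}\tr\bigl(\Gamma\,(\Omega_1^{\otimes(i-1)}\otimes W\otimes\Omega_1^{\otimes(n-i)})\bigr)\ge0 .
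\]
The function $\log Z$ is convex in $\log y$, so its slope at $y=1-s$ is at most $\eps n/s$. By~\eqref{equiv}, this slope is $(1-s)\sum_iw_i$. Hence
\begin{equation}\label{slack}
 \sum_iw_i\le2sn .
\end{equation}

For $B\subseteq\{1,\dots,n\}$, let $\rho^B$ be obtained from $\Gamma/Z(1-s)$ by conjugating the factors in $B$ with $\Omega_1^{1/2}$ and the others with $\Omega_0^{1/2}$. By~\eqref{equiv}, $\rho^B$ is a state, and its marginal on a set $A$ of factors depends only on $A\cap B$.

Consider first the state with $\Omega_1$ in every factor. The absolute row sums of $\Omega_1^{1/2}$ are $1+O(s)$, so the diagonal entries of this state are at most $|V|^{-n}e^{O(sn)}$. Hence $S(X_1\dots X_n)\ge n\log|V|-O(sn)$. For any set $B$ of factors, subadditivity and the Holevo bound give
\[
 \sum_{i\notin B}S(X_i|B)\ge S(X_{B^c}|B)\ge S(X_1\dots X_n)-2|B|\log|V| .
\]
If $|B|\le\gamma n$ with $\gamma\le1/2$, then by this and~\eqref{slack} some $i\notin B$ has
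\begin{equation}\label{greedy}
 w_i+\bigl(\log|V|-S(X_i|B)\bigr)=O(\gamma+s).
\end{equation}
Starting from the empty set, add such indices one at a time until $|B|=\lfloor\gamma n\rfloor$.

Now expand $S(\rho^B)$ by the chain rule, listing $B$ first in the order chosen. The marginal on factor $i$ and its predecessors has the form treated in Lemma~\ref{gain}, with $\tr(\sigma W)=w_i$: to obtain $\sigma$, omit the conjugation in factor $i$. Put $\kappa:=(S(\tau_1)-\log15)/2>0$. By~\eqref{greedy} and Lemma~\ref{gain}(b), we can fix $\gamma>0$ so that, for all small $\eps$, every $i\in B$ contributes at least $\log15+\kappa$.

Every factor contributes at least $-\log|V|$. By~\eqref{slack}, Markov's inequality and Lemma~\ref{gain}(a), the factors outside $B$ therefore contribute at least $\log15-o(1)$ on average as $\eps\to0$. Thus
\[
 \log15+\eps\ge\tfrac1n\log\operatorname{rank}\Gamma\ge\tfrac1nS(\rho^B)\ge\log15+\gamma\kappa-o(1),
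\]
which is a contradiction for small $\eps$.
\end{proof}

\section{Kernels of low rank on the Grassmannian}\label{sec_grass}

Fix a rational $\alpha\in(0,1/2)$ and put $\rho:=\alpha/(1-\alpha)<1$. Let $D$ be a large integer such that $d:=\alpha D$ is an integer. Let $X$ be the space of orthogonal projections of rank $d$ on $\C^D$, with invariant probability measure $\mu$. Let $\nu$ be the invariant probability measure on the pairs $(P,P')\in X^2$ with $PP'=0$, and let $Tf(P):=\E_\nu[f(P')\mid P]$.

Give $SU(D)$ the Hilbert--Schmidt metric. Its Laplacian, divided by $2D$, generates a symmetric Markov semigroup $S_t$ on $X$. We use two standard facts.
\begin{itemize}
\item $L^2(X)$ is the orthogonal sum of inequivalent irreducible representations $\mathcal H_\lambda$, indexed by the partitions with at most $d$ parts, of highest weight $(\lambda_1,\lambda_2,\dots,-\lambda_2,-\lambda_1)$; see e.g.~\cite{roy}. The space $\mathcal H_\lambda$ contains the extreme weight vector $f_\lambda(P)$, the product over the column lengths $j$ of $\lambda$ of the upper right $j\times j$ minors of $P$. By the Casimir formula, $S_t$ acts on $\mathcal H_\lambda$ by $e^{-tc_\lambda}$, where $c_\lambda=D^{-1}\sum_j\lambda_j(\lambda_j+D+1-2j)$. In particular,
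\begin{equation}\label{casimir}
 (1-2\alpha)|\lambda|\le c_\lambda\le|\lambda|+|\lambda|^2/D .
\end{equation}
\item The Ricci curvature of $SU(D)$ is $D/2$, so $\|S_3\|_{2\to4}\le1$ by the theorems of Bakry--\'Emery and Gross~\cite[Chapter~5]{BGL}. By Stein's theorem~\cite[Chapter~III]{stein}, $S_z$ is a holomorphic family of contractions of $L^4$ for $|\arg z|<\pi/4$.
\end{itemize}
Write $\cP_M:=\bigoplus_{|\lambda|\le M}\mathcal H_\lambda$.

\begin{lem}\label{smooth}
For all $\delta,\eps>0$ there are $t\in(0,1)$ and $M$ such that, for all large $D$:
\begin{enumerate}
\item[(a)] $\|T-S_tTS_t\|_{2\to2}\le\delta$;
\item[(b)] there is a mean-preserving linear map $S'\colon L^4(X)\to\cP_M$ with $\|S_t-S'\|_{4\to4}\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $f_\lambda$ is a matrix coefficient of the Schur functor $\mathbb S_\lambda$. Schur's lemma for the unitary group of $\ker P$ gives
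\[
 \E[\mathbb S_\lambda(P')\mid P]=\frac{\dim\mathbb S_\lambda(\C^d)}{\dim\mathbb S_\lambda(\C^{D-d})}\,\mathbb S_\lambda(1-P).
\]
Since $f_\lambda$ involves only off-diagonal entries, $f_\lambda(1-P)=(-1)^{|\lambda|}f_\lambda(P)$. So $T$ acts on $\mathcal H_\lambda$ by
\[
 (-1)^{|\lambda|}\prod_{(i,j)\in\lambda}\frac{d+j-i}{D-d+j-i}.
\]
All factors lie in $(0,1)$. For $|\lambda|\ge m$, the product is therefore at most $((d+m)/(D-d+m))^m$, which tends to $\rho^m$. Choose $m$ with $\rho^m<\delta$, and then use~\eqref{casimir} to choose $t$ with $1-e^{-2tc_\lambda}\le\delta$ for $|\lambda|<m$.

(b) Let $\phi$ be bounded and holomorphic on the sector $|\arg z|<\pi/4$. If $\phi(\sqrt j)=0$ for $16\le j\le k$, then dividing by a Blaschke product in the variable $z^2$ gives
\[
 |\phi(t)|\le\|\phi\|_\infty\prod_{j=16}^k\frac{j-t^2}{j+t^2}\le\frac\eps3\|\phi\|_\infty
\]
for large $k$. By the Hahn--Banach theorem, there are therefore scalars $a_j$ with $|\phi(t)-\sum_ja_j\phi(\sqrt j)|\le\frac\eps3\|\phi\|_\infty$ for all bounded holomorphic $\phi$. Hence $\|S_t-\sum_ja_jS_{\sqrt j}\|_{4\to4}\le\eps/3$ and $|1-\sum_ja_j|\le\eps/3$.

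Let $\Pi_M$ be the orthogonal projection onto $\cP_M$. Since $\sqrt j\ge4$, we have $\|S_{\sqrt j}(1-\Pi_M)\|_{2\to4}\le e^{-(1-2\alpha)M}$. So $S':=\sum_ja_jS_{\sqrt j}\Pi_M+(1-\sum_ja_j)\Pi_0$ works for an $M$ independent of $D$.
\end{proof}

The next lemma is an invariance principle in the spirit of~\cite{MOO}, proved by the leading order of the Weingarten calculus~\cite{collins}. What matters here is that its error is multiplicative under tensor powers. Let $g,g'$ be jointly Gaussian centred Hermitian $D\times D$ matrices with
\[
 \E g_{ij}g_{kl}=\E g'_{ij}g'_{kl}=\delta_{il}\delta_{jk}/D,\qquad\E g_{ij}g'_{kl}=-\rho\,\delta_{il}\delta_{jk}/D .
\]

\begin{lem}\label{invariance}
Fix $M$ and $\eps>0$. For all large $D$ there is a mean-preserving linear map $f\mapsto\hat f$ from $\cP_M$ to the polynomials in $g$, of $L^2$-norm at most $2$, with the following property. Denote its tensor powers by the same symbol, and define a Hermitian form $\cD$ on $\cP_M\otimes\cP_M$ by
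\[
 \cD(p,p):=\E|\hat p(g,g')|^2-\int|p|^2\,d\nu .
\]
Then for all $r$ and all $p\in\cP_M^{\otimes r}\otimes\cP_M^{\otimes r}$ that are sums of $N$ products $f\otimes h$,
\[
 |\cD^{\otimes r}(p,p)|\le N\eps^r\|p\|^2_{L^2(\mu^r\otimes\mu^r)} .
\]
\end{lem}

\begin{proof}
Implied constants depend only on $\alpha$ and $M$. Put $x:=(P-\alpha)/\sqrt{\alpha(1-\alpha)}$ and define $x'$ likewise. Under $\nu$ these matrices have norm $O(1)$, with $\tr x=\tr x'=0$, $\tr x^2=\tr x'^2=D$ and $\tr xx'=-\rho D$.

Let $x_1,\dots,x_m\in\{x,x'\}$ with $m\le4M$, and let $g_1,\dots,g_m\in\{g,g'\}$ be the corresponding word. By unitary invariance, $\E\,x_1\otimes\dots\otimes x_m$ is a linear combination of the operators $\sigma$ that permute the $m$ tensor factors. Their Gram matrix is $D^m(I+O(1/D))$.

The inner product of $\sigma$ with $x_1\otimes\dots\otimes x_m$ is a product of traces, one for each cycle. It vanishes if $\sigma$ has a fixed point. If $\sigma$ is a pairing with $k$ pairs of the form $\{x,x'\}$, it equals $D^{m/2}(-\rho)^k$. Otherwise it is $O(D^{(m-1)/2})$. Inverting the Gram matrix and comparing with Wick's formula gives
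\begin{equation}\label{wick}
 D^{m/2}\bigl(\E\,x_1\otimes\dots\otimes x_m-\E\,g_1\otimes\dots\otimes g_m\bigr)=\sum_\sigma O(D^{-1/2})\,\sigma .
\end{equation}

Call $A\in\operatorname{End}(\C^D)^{\otimes m}$ \emph{harmonic} if it is symmetric in its $m$ factors and every contraction of one of its upper indices with one of its lower indices vanishes. Put $p_A(x):=(D^m/m!)^{1/2}\tr(Ax^{\otimes m})$. For $m\ge1$ this has mean zero, both on $X$ and at $g$.

For harmonic $A_1,\dots,A_k$, the number $\tr((A_1\otimes\dots\otimes A_k)\sigma)$ is a complete contraction of these tensors. It vanishes if some tensor is contracted with itself. Any complete contraction without self-contractions is bounded by the product of the Hilbert--Schmidt norms, as one sees by merging two tensors at a time and using Cauchy--Schwarz.

For harmonic $A_m$ of orders $m\le M$, Wick's formula shows that $\sum_mp_{A_m}(g)$ has squared norm $\sum_m\|A_m\|^2$. By~\eqref{wick}, its squared norm on $X$ is the same up to a factor $1+O(D^{-1/2})$. The function $f_\lambda$ is of the form $p_A$ with $A$ harmonic of order $|\lambda|$, because its row indices and column indices come from disjoint sets. By irreducibility, every $f\in\cP_M$ is thus uniquely a sum $\sum_{m\le M}p_{A_m}(x)$. We put $\hat f:=\sum_mp_{A_m}(g)$. For large $D$, the maps $f\mapsto\hat f$ and $f\mapsto A_m$ have norm at most $2$.

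Since $\overline{p_A}=p_{A^*}$, equation~\eqref{wick} expresses $\cD(f_1\otimes f_2,f_3\otimes f_4)$ as a combination, with coefficients $O(D^{-1/2})$, of $O(1)$ contractions of four tensors without self-contractions. A tensor product of $r$ such contractions is again a contraction of four tensors without self-contractions. For large $D$ and all $f_j\in\cP_M^{\otimes r}$, it follows that
\[
 |\cD^{\otimes r}(f_1\otimes f_2,f_3\otimes f_4)|\le\eps^r\prod_j\|f_j\|_2 .
\]
Finally, expand $p$ in its singular value decomposition. The sum of its singular values is at most $\sqrt N\|p\|_2$.
\end{proof}

On the Gaussian side we need a version of reverse hypercontractivity~\cite{borell} for kernels of rank $N$. The scalar inequality on the discrete cube is used similarly in the study of Frankl--R\"odl graphs~\cite{KOTZ}.

\begin{lem}\label{reverse}
There is $c=c(\rho)\in(0,1]$ such that, for standard Gaussian vectors $g,g'$ of any dimension with correlation $\pm\rho$, and all $\C^N$-valued $f,h\in L^2$,
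\[
 |\E f\cdot\E h|\le\bigl(N\,\E|f(g)\cdot h(g')|^2\bigr)^{c/2}\bigl(\|f\|_2\|h\|_2\bigr)^{1-c}.
\]
\end{lem}

\begin{proof}
Reflecting $h$ if necessary, we may take the correlation to be $\rho$. Let $O_z$ multiply the Hermite polynomials of degree $j$ by $z^j$. The function $\phi(z):=\E[f\cdot O_zh]$ is holomorphic and bounded by $\|f\|_2\|h\|_2$ on the unit disc, and $\phi(0)=\E f\cdot\E h$.

Write $g=\sqrt\rho\,w+\sqrt{1-\rho}\,u$ and $g'=\sqrt\rho\,w+\sqrt{1-\rho}\,u'$ with $w,u,u'$ independent. For fixed $w$, the kernel $p_w(u,u'):=f(g)\cdot h(g')$ has rank at most $N$, so its trace norm is at most $\sqrt N\|p_w\|_2$. We have
\[
 \E_w\tr(p_wO_s)=\phi(\rho+(1-\rho)s)\qquad(|s|<1).
\]
Indeed, for real $s$ both sides are the mean of $f(g)\cdot h(g')$ when $u,u'$ are given correlation $s$, and both sides are holomorphic. Since $O_s$ is a contraction, we get $|\phi(z)|^2\le N\,\E|f(g)\cdot h(g')|^2$ for $|z-\rho|<1-\rho$. The two-constants theorem now bounds $|\phi(0)|$ as claimed.
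\end{proof}

\section{Approximating the Grassmannian by integer matrices}\label{sec_int}

A random finite subset of $X$ contains no orthogonal pairs, so we need an arithmetic model. Let $\cO:=\Z[i]$.

\begin{prop}\label{discrete}
Fix $\delta>0$. For all large $D$ there are
\begin{itemize}
\item a random pair $(B,P)\in\cO^{d\times D}\times X$, where $P$ has law $\mu$ and $B$ has rank $d$ with probability greater than $3/4$, and
\item a probability measure $\nu_0$ on the pairs $B,B'\in\cO^{d\times D}$ with $BB'^*=0$,
\end{itemize}
such that the operator $Rf(P):=\E[f(B)\mid P]$ satisfies, for all bounded $f$ and $h$,
\[
 \left|\int f\otimes h\,d\nu_0-\int Rf\otimes Rh\,d\nu\right|\le\delta\|f\|_\infty\|h\|_\infty .
\]
\end{prop}

We first count orthogonal pairs. Fix $D>2d+2$ and let $q\to\infty$. Constants implied by $\ll$ may depend on $D$. Unless stated otherwise, random matrices and vectors over $\cO$ have independent entries with law proportional to $e^{-\pi|z|^2/q^2}$. For $B\in\cO^{m\times D}$ and a random row $b\in\cO^D$, put
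\[
 \theta(B):=q^{4m}\Pr_b[Bb^*=0],\qquad w(B):=\det(BB^*/q^2)^{-1},
\]
with $w(B):=0$ if $B$ has rank less than $m$. For independent $B$ and $B'$ with $m$ and $s$ rows, we have
\[
 Z(m,s):=\E\,\theta(B)^s=q^{4ms}\Pr[BB'^*=0]=Z(s,m).
\]
When $B/q$ is replaced by a matrix of density $e^{-\pi\|B\|^2}$, the mean of $w^s$ becomes the Wishart moment
\[
 z(m,s):=\pi^{ms}\prod_{j=0}^{m-1}\prod_{l=1}^s(D-j-l)^{-1}.
\]
Finally, put $\kappa:=\prod_{j\ge D-2d}\zeta_{\Q(i)}(j)-1$, which is $O(2^{-(D-2d)})$ with an absolute constant.

We write $\vol L$ for the covolume of a lattice in its real span. By a theorem of Schmidt~\cite{schmidt} (see also~\cite{thunder}), the number of primitive submodules $L\subseteq\cO^k$ with $\vol L\le Y$ is $O_k(Y^k)$.

\begin{lem}\label{count}
Let $B$ have $m\in\{d,d+1\}$ rows and let $1\le s\le d$.
\begin{enumerate}
\item[(a)] Let $\Lambda:=\{b\in\cO^D\mid Bb^*=0\}$. The length of a shortest nonzero vector of the dual of $q^{-1}\Lambda$ tends to infinity in probability.
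\item[(b)] We have $w\le\theta$, the variables $\theta^s$ are uniformly integrable, $\E w^s\to z(m,s)$, and
\[
 \limsup_{q\to\infty}\E(\theta^s-w^s)\le\kappa\,z(m,s).
\]
Here we normalize the Gaussian weights in $\theta$ by $q^{2D}$ rather than by their sum, which changes $\theta$ by a deterministic factor $1+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $C$. It suffices to show that the following event has probability $o(1)$: $B$ has rank $m$, $\|B\|\le Cq$, and the dual lattice $\Lambda^\vee$ contains a vector $y$ with $0<|y|\le C/q$.

Such a $y$ is the projection of some $v\in\cO^D$ orthogonally to the rows of $B$, and we may take $|v|\ll q$. The primitive module $L$ spanned by $v$ and the rows has rank $m+1$, successive minima $\ll q$, and $\vol L\le\det(BB^*)|y|^2\ll q^{2m-2}$. It contains $\ll q^{2m+2}/\vol L$ vectors of length at most $Cq$. By Schmidt's theorem, the probability is therefore
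\[
 \ll\sum_{\vol L\ll q^{2m-2}}\left(\frac{q^{2m+2-2D}}{\vol L}\right)^m\ll q^{m(2m+2-2D)+(2m-2)(D-m)}=q^{4m-2D}\to0 .
\]

(b) For $B$ of rank $m$, let $\ind B$ be the index in $\cO^m$ of the module generated by its columns. This is also the index of its row module in the saturation, so $\vol\Lambda=\det(BB^*)/\ind B$. Poisson summation gives
\begin{equation}\label{poisson}
 \theta(B)=\ind(B)\,w(B)\sum_{y\in\Lambda^\vee}e^{-\pi q^2|y|^2}.
\end{equation}
Thus $\theta\ge w$, and by (a) the sum tends to $1$ in probability.

For uniform integrability, it suffices to prove $Z(m,m)\ll1$ for $m=d+1$, because this also bounds $Z(d,d+1)=Z(d+1,d)$. Detect the equation $BB'^*=0$ by characters and apply Poisson summation to the columns of $B'$. This gives
\[
 Z(m,m)\ll q^{4m^2-2mD}\int\Theta(\xi)^D\,d\xi,\qquad
 \Theta(\xi):=\sum_{b,v\in\cO^m}e^{-\pi(|b|^2/q^2+q^2|v-\xi b|^2)},
\]
where $\xi$ ranges over the unit cube of $\C^{m\times m}$.

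Let $\Gamma\subseteq\C^{2m}$ be the graph of $\xi$. The form in the exponent is comparable to the Hermitian form $Q_\Gamma$ with eigenvalue $q^{-2}$ on $\Gamma$ and $q^2$ on $\Gamma^\perp$. Minkowski's second theorem, applied to the span of the lattice vectors of $Q_\Gamma$-length at most $1$, gives
\[
 \Theta(\xi)^D\ll\sum_L(\vol L)^{-D}\det(Q_\Gamma|_{\C L})^{-D},
\]
where $L$ ranges over the primitive submodules of $\cO^{2m}$, including $0$. As $D>2m$, Schmidt's theorem shows that $\sum_L(\vol L)^{-D}$ converges.

The law of $\Gamma$ has bounded density with respect to the invariant measure, so we may average over the latter. If $L$ has rank $r\le m$, then $Q_\Gamma|_{\C L}=q^{-2}+(q^2-q^{-2})Y^*Y$, where $Y$ is an $m\times r$ corner of a Haar unitary of size $2m$. The density of $Y$ is proportional to $\det(1-Y^*Y)^{m-r}$ on $\|Y\|\le1$, hence bounded. Rescaling $Y$ by $q^2$ yields
\[
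 \E\det(Q_\Gamma|_{\C L})^{-D}\ll q^{2rD-4mr}\int_{\C^{m\times r}}\det(1+Y^*Y)^{-D}\,dY\ll q^{2mD-4m^2},
\]
where the integral converges since $D\ge m+r$. The case $r>m$ reduces to this one, because $\det Q_\Gamma=1$ implies $\det(Q_\Gamma|_{\C L})=\det(Q_{\Gamma^\perp}|_{L^\perp})$. Thus $Z(m,m)\ll1$.

Uniform integrability gives $\E w^s\to z(m,s)$. Likewise, for a fixed submodule $L\subseteq\cO^m$ of finite index, the contribution to $\E w^s$ of the matrices with all columns in $L$ tends to $[\cO^m:L]^{-D}z(m,s)$. The variables $\ind B\le\theta/w$ are tight. So~\eqref{poisson} gives
\[
 \limsup\E(\theta^s-w^s)\le z(m,s)\sum_{L\ne\cO^m}[\cO^m:L]^{s-D}=z(m,s)\Bigl(\prod_{j=0}^{m-1}\zeta_{\Q(i)}(D-s-j)-1\Bigr),
\]
where the sum is evaluated using Hermite normal forms. This is at most $\kappa\,z(m,s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{discrete}]
Let $\nu_0$ be the law of two independent random matrices $B,B'\in\cO^{d\times D}$, conditioned on $BB'^*=0$. Partition $\C$ into squares of side $1/k$, and thereby every matrix space into cubes. Take $q$ to be a multiple of $k$, and assign $B$ to the cube containing $B/q$. Below, $o(1)$ refers to the limit $q\to\infty$ followed by $k\to\infty$, uniformly in $|f|,|h|\le1$. Constants in $O(\cdot)$ depend only on $\alpha$.

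\emph{Averaging over cubes.} Suppose that $|f_0|\le2$, and that $f_0(b,B_-)$ sums to zero when one particular row $b$ runs over any cube and the other rows $B_-$ are fixed. Apply Cauchy--Schwarz in the variables $(B_-,B')$. With $B_+=(b,b',B_-)$ a random matrix of $d+1$ rows, this gives
\[
 \left|\int f_0\otimes h\,d\nu_0\right|^2\le\frac{Z(d,d-1)}{Z(d,d)^2}\;\E\left[\theta(B_+)^d\,f_0(b,B_-)\overline{f_0(b',B_-)}\right].
\]
By Lemma~\ref{count}(b), replacing $\theta$ by $w$ changes the expectation by at most $4\kappa\,z(d+1,d)+o(1)$. By continuity and uniform integrability, the law of $B_+$ weighted by $w^d$ is within $o(1)$ in total variation of a measure that is uniform on every cube. Against such a measure, the product of the two copies of $f_0$ sums to zero. Since
\[
 \frac{z(d,d-1)\,z(d+1,d)}{z(d,d)^2}=\frac{D-d}{D-2d}=O(1),
\]
we obtain $\int f_0\otimes h\,d\nu_0=O(\sqrt\kappa)+o(1)$.

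Let $\tilde f,\tilde h$ be the averages of $f,h$ over cubes. Averaging the $2d$ rows of $B$ and $B'$ one at a time, we conclude that
\begin{equation}\label{cubes}
 \int f\otimes h\,d\nu_0=\int\tilde f\otimes\tilde h\,d\nu_0+O(d\sqrt\kappa)+o(1).
\end{equation}

\emph{Passing to the limit.} Let $A\in\C^{d\times D}$ have density proportional to $e^{-\pi\|A\|^2}\det(AA^*)^{-d}$. Given $A$, let the $d$ rows of $A'$ be independent, with density $e^{-\pi|a|^2}$ on the orthogonal complement of the rows of $A$.

Under $\nu_0$, the law of $B$ is the original one weighted by $\theta^d/Z(d,d)$, and the rows of $B'$ are conditionally independent discrete Gaussians on $\Lambda$. By Lemma~\ref{count}(b), we may replace $\theta$ by $w$ at a cost of $O(\kappa)+o(1)$ in total variation. After this change, Lemma~\ref{count}(a) and Poisson summation show that $(B/q,B'/q)$ converges in law to $(A,A')$. Regarding $\tilde f,\tilde h$ as step functions, we get
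\begin{equation}\label{limit}
 \int\tilde f\otimes\tilde h\,d\nu_0=\E\,\tilde f(A)\tilde h(A')+O(\kappa)+o(1).
\end{equation}

In the polar decompositions of $A$ and $A'$, the matrices $AA^*$ and $A'A'^*$ are independent Wishart matrices, both with $D-d$ degrees of freedom. The two isometric factors together form a uniform orthonormal $2d$-frame, independent of these. So the projections $(P,P')$ onto the two row spaces have law $\nu$, the pairs $(A,P)$ and $(A',P')$ have the same law, and
\[
 \E\,\tilde f(A)\tilde h(A')=\E\bigl[\E[\tilde f(A)\mid P]\;\E[\tilde h(A')\mid P']\bigr].
\]

Define the random pair in the statement by taking this $P$ and a uniformly random integer matrix from the cube of $A$. That matrix has rank $d$ with probability $1-o(1)$, and $Rf=\E[\tilde f(A)\mid P]$. As $d\sqrt\kappa\to0$ for $D\to\infty$, the claim follows from~\eqref{cubes} and~\eqref{limit}.
\end{proof}

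\section{The gap between the fractional and asymptotic invariants}\label{sec_gap}

\begin{prop}\label{gap}
Let $\alpha\in(0,1/2)$ be rational and let $C>0$. For all large $D$ with $d=\alpha D\in\N$, there is a finite set $V$ of matrices of rank $d$ in $\Z[i]^{d\times D}$ such that the graph $G$ on $V$ with adjacency $BB'^*=0$ satisfies $\mr(G^{\ast n})\ge C^n$ for all $n$.
\end{prop}

\begin{proof}
Fix $\eps\in(0,1)$ and put $\delta:=\eps/40$. Take $t$ and $M$ from Lemma~\ref{smooth}. Let $D$ be large enough for Lemmas~\ref{smooth} and~\ref{invariance} and Proposition~\ref{discrete}, and let $\mu_0$ be the law of the random matrix in that proposition. Put $\cK:=S_tR$ and $\cL:=S'R$. Both operators preserve means, $\cK$ is Markov, $\cL$ has range in $\cP_M$, and
\[
 \|\cL-\cK\|_{L^4(\mu_0)\to L^4(\mu)}\le\eps,\qquad\|\cL\|_{L^4(\mu_0)\to L^4(\mu)}\le2 .
\]
Such bounds multiply under tensor products, by Fubini's theorem. They extend unchanged to functions with values in a Hilbert space, by averaging over Gaussian linear functionals.

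\emph{Step 1: the graph.} The bilinear form
\[
 \beta(f,h):=\int\cK f\otimes\cK h\,d\nu-\int f\otimes h\,d\nu_0
\]
is bounded by $2\delta\|f\|_\infty\|h\|_\infty$. Choose a finite set $V_0$ of matrices of rank $d$, each of positive mass, with $\mu_0(V_0)\ge3/4$. By Grothendieck's theorem in its factorization form~\cite{pisier}, there are probability measures $\mu_1,\mu_2$ on $V_0$ with $|\beta(f,h)|\le4\delta\|f\|_{L^2(\mu_1)}\|h\|_{L^2(\mu_2)}$ for $f,h$ supported on $V_0$. Let $V$ be the set of points of $V_0$ at which $\mu_1,\mu_2\le10\mu_0$. Then $\mu_0(V)\ge1/2$, and
\begin{equation}\label{beta}
 |\beta(f,h)|\le\eps\|f\|_{L^2(\mu_0)}\|h\|_{L^2(\mu_0)}\qquad\text{for }f,h\text{ supported on }V .
\end{equation}
This defines $G$. Fix $n$ and put $N:=\mr(G^{\ast n})$. There are vectors $y_v\in\C^N$ and linear forms $x_v$, for $v\in V^n$, with $x_v(y_v)\ne0$ and with $x_v(y_w)=0$ whenever $v\sim w$.

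\emph{Step 2: normalization.} We use Forster's isotropic position~\cite{forster}. Weight $v\in V^n$ by $\mu_0^n(v)$. Among the nonzero subspaces $U\subseteq\C^N$ that maximize
\[
 \tau:=\frac{\mu_0^n\{v\in V^n\mid y_v\in U\}}{\dim U},
\]
choose a minimal one. Then $\tau\ge2^{-n}/N$. Let $V':=\{v\mid y_v\in U\}$.

The function $\sum_{v\in V'}\mu_0^n(v)\log|\gamma y_v|$ of $\gamma\in SL(U)$ is geodesically convex modulo $SU(U)$. Minimality of $U$ makes its slope at infinity positive along every geodesic, so it attains a minimum. Stationarity at the minimum says that, for a suitable inner product on $U$ and after rescaling the $y_v$ to unit length,
\[
 \sum_{v\in V'}\mu_0^n(v)\,y_vy_v^*=\tau I_U .
\]
For $v\in V'$, the restriction of $x_v$ to $U$ is nonzero. Rescale it and identify it with a unit vector of $U$. Then $\sum_{v\in V'}\mu_0^n(v)x_vx_v^*$ has trace $\tau\dim U$, so it has a unit eigenvector $\xi$ with eigenvalue at least $\tau$.

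Put $a(v):=\overline{x_vx_v^*\xi}$ and $b(v):=y_vy_v^*\xi$ on $V'$, and extend both by zero. In orthonormal coordinates, these are $\C^N$-valued functions with
\begin{equation}\label{ab}
 |a|,|b|\le1,\qquad a(v)\cdot b(w)=0\ \text{ for }v\sim w,\qquad|\E a\cdot\E b|\ge\tau^2\ge4^{-n}N^{-2}.
\end{equation}

\emph{Step 3: transfer to the Grassmannian.} Put $f:=\cL^{\otimes n}a$, $h:=\cL^{\otimes n}b$ and $p(P,P'):=f(P)\cdot h(P')$. For $I\subseteq\{1,\dots,n\}$, let $\nu_I$ be the product measure with factor $\nu$ in the coordinates of $I$ and $\mu\otimes\mu$ in the others. We claim that
\begin{equation}\label{small}
 \|p\|_{L^2(\nu_I)}\le4^n\eps^{|I|/2}.
\end{equation}
In every coordinate of $I$, expand
\[
 \cL\otimes\cL=\cK\otimes\cK+(\cL-\cK)\otimes\cL+\cK\otimes(\cL-\cK).
\]
Consider one resulting term, and let $J\subseteq I$ be the set of coordinates carrying $\cK\otimes\cK$. Let $a',b'$ be obtained from $a,b$ by applying the operators of this term outside $J$. In each coordinate of $J$, these functions are supported on $V$, and $a'\cdot b'$ vanishes as soon as that coordinate carries an edge.

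By Jensen's inequality, the squared norm of the term is at most the mean of $|a'\cdot b'|^2$, taken under the measure $\nu_0+\beta$ in each coordinate of $J$ and under $\nu_I$ in the others. Since $\nu_0$ is carried by orthogonal pairs, we may replace $\nu_0+\beta$ by $\beta$. Now write $|a'\cdot b'|^2=(a'\otimes\overline{a'})\cdot(b'\otimes\overline{b'})$. By~\eqref{beta} and Cauchy--Schwarz, the mean is at most $\eps^{|J|}\|a'\|_4^2\|b'\|_4^2$. Summing the norms of all terms gives $(\sqrt\eps+3\eps)^{|I|}4^{n-|I|}$, which implies~\eqref{small}.

\emph{Step 4: transfer to Gaussian space.} In each coordinate, the Gaussian form of Lemma~\ref{invariance} is the sum of the $L^2(\nu)$ form and $\cD$. Expand its $n$-th tensor power according to the set $I$ of coordinates carrying $\nu$. For fixed values of those coordinates, $p$ is a sum of $N$ products in the others. Lemma~\ref{invariance} and~\eqref{small} therefore give
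\[
 \E|\hat f(g)\cdot\hat h(g')|^2\le\sum_IN\eps^{n-|I|}\|p\|^2_{L^2(\nu_I)}\le N(32\eps)^n,
\]
where $(g,g')$ now consists of $n$ independent pairs. Moreover, $\|\hat f\|_2,\|\hat h\|_2\le4^n$, and $\E\hat f=\E a$, $\E\hat h=\E b$. By~\eqref{ab} and Lemma~\ref{reverse},
\[
 4^{-n}N^{-2}\le16^nN(32\eps)^{cn/2},\qquad\text{that is,}\qquad N\ge\left(\tfrac14(32\eps)^{-c/6}\right)^n .
\]
As $c$ depends only on $\alpha$, the base exceeds $C$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Choose $\alpha$ with $1/\alpha\le2+\eps$ and take $G$ from Proposition~\ref{gap}. Then $\easym(G)\ge C$ by~\eqref{mrle}. Separating real and imaginary parts turns the row space of each vertex into a subspace of $\Q^{2D}$ of dimension $2d$, and adjacent vertices give orthogonal subspaces. Choosing an orthogonal basis of each gives $G\ltimes2d\to F_{2D}$ for every Hilbert family. The map $x\mapsto(x,x/(x\cdot x))$ then gives the same for every Haemers family of characteristic zero. So the blowup by $2d$ has ratio at most $D/d\le2+\eps$.
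\end{proof}

\section{Some open problems}\label{sec_open}

Our lower bounds use norms and positivity over $\C$, and we have no substitute for them in positive characteristic.

\begin{prob}
Does Theorem~\ref{main}(b) hold for the Haemers families over finite fields? Is there even one graph with $\efrac(G)<\easym(G)$ for such a family?
\end{prob}

The invariants in our counterexamples come from the Positivstellensatz, so we have no formula for them.

\begin{prob}
Construct an explicit $\eta\in\Delta$ that is not homogeneous. Is the asymptotic orthogonal rank itself semiring-homomorphic?
\end{prob}

Finally, lexicographic multiplicativity is now known to be a proper restriction on $\eta\in\Delta$. This suggests a corrected form of Fritz's question.

\begin{prob}
Are the invariants $\efrac$ dense among those $\eta\in\Delta$ that are multiplicative under lexicographic products?
\end{prob}

\end{document}
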